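\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\newcommand{\bGa}{\mathbf\Gamma}
\newcommand{\bnu}{\bm\nu}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\rmi}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\im}{\operatorname{Im}}

\title[Strong Minnaert resonances in soft elastic materials]{Strong Minnaert resonances for bubbles of arbitrary shape in soft elastic materials}
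\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an air bubble in a soft elastic material, Li, Liu and Zou proved that an approximate (weak) low-frequency resonance occurs for general shapes in three dimensions. They found exact (strong) resonances for the ball and the disk. We prove that strong resonance occurs for every three-dimensional shape and all small values of the density contrast $\delta$ and the shear modulus $\mu$. We then single out the resonances that are poles of the volume response of the bubble. In three dimensions these exist for every shape and every finite limit of the ratio of gas stiffness to shear stiffness, with at most one exceptional ratio. Apart from finitely many ratios, their quality factor stays bounded unless the bubble is a ball. In two dimensions they exist for every shape whenever $\delta=O(\mu\log(1/\mu))$, and we give their leading-order frequency.

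\medskip
\noindent{\bf Keywords:} Minnaert resonance, bubbly elastic medium, incompressible limit, value distribution, overdetermined problem.

\noindent{\bf 2020 Mathematics Subject Classification:} 35B34, 74J20, 74F10, 35N25.
\end{abstract}

\maketitle

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength much larger than its size \cite{Min}. This is the Minnaert resonance. It was established for general shapes in \cite{AF}, where the frequency is expressed through the capacity and the volume of the bubble; uniform resolvent estimates were obtained in \cite{LS}. In applications the liquid is often replaced by a soft elastic solid, which keeps the bubbles in place. The resonance of a spherical bubble in such a solid is classical \cite{AR}, and spheroidal cavities were studied in \cite{CTL}.

The mathematical study of this coupled problem is due to Li, Liu and Zou \cite{LLZ}. They reduce it to a boundary integral equation $\mathcal A(k,\delta)[\Phi]=0$. They call a resonance \emph{strong} if this equation has a nontrivial solution, and \emph{weak} if it has a normalized solution with small residual. Their Theorem 4.1 gives weak resonance for general shapes in three dimensions. The residual there is $O(\delta+\mu+k^2)$, so it does not select a frequency. Strong resonance is obtained for the ball and, in their Theorem 5.1, for the disk. Later work treats time-domain expansions in radial geometry \cite{CGLL} and quasi-Minnaert resonances \cite{TDLZ}. The closest result for general shapes is that of Ammari, Fu, Jing and Li \cite{AFJL}, on bubbles in a viscous fluid with surface tension. They analyze the incompressible limit of the exterior Neumann-to-Dirichlet operator at a shear wavenumber of order one, and derive leading-order frequencies under a non-resonance condition. To our knowledge, no exact resonance has been constructed for a non-radial bubble in the elastic model.

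In this paper we remove the symmetry assumption. First, we replace ``weak'' by ``strong'' in \cite[Theorem 4.1]{LLZ}, for every shape and with no relation between $\delta$ and $\mu$ (Theorem \ref{thm:strong}). The resonance found in this way is purely imaginary and need not involve a pulsation of the bubble. We therefore reserve the name \emph{Minnaert resonance} for a pole of the volume response. Our main result, Theorem \ref{thm:main}, shows that such poles exist for every shape and every finite limiting ratio of gas stiffness to shear stiffness, with at most one exception. They are located by the roots of an equation $K(z)+b=0$, where the meromorphic function $K$ depends only on the shape. The sharp resonance of the ball turns out to be special: for any other shape the roots have negative imaginary part, except for finitely many ratios (Theorem \ref{thm:rigid}). For most large ratios we obtain an explicit two-term formula (Theorem \ref{thm:large}). In two dimensions we obtain a Minnaert resonance for every shape, with no exceptional ratio (Theorem \ref{thm:2d}). When $\mu/\delta\to0$ at an arbitrary rate we prove less, namely that the response blows up at real frequencies near the classical Minnaert frequency (Propositions \ref{prop:peak} and \ref{prop:peak2}).

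Several ideas come from earlier work. The proof of Theorem \ref{thm:strong} adapts the idea behind the purely imaginary resonances of Lax and Phillips \cite{LP}. The truncation in Section 3 is the overlapping method of Jami and Lenoir \cite{JL}, and our passage to the incompressible limit parallels that of \cite{AFJL}. For an elastic host this limit leaves a transcendental equation in the shear wavenumber. Showing that it has a root is the main difficulty, and we overcome it by value distribution theory.

The paper is organized as follows. Section 2 formulates the problem, and Section 3 states the assumptions on the medium and proves the auxiliary results. Sections 4 and 5 treat three and two dimensions. Section 6 lists what remains open.

\section{Mathematical setup}

Let $D\subset\R^N$, $N=2,3$, be a bounded domain with $C^2$ boundary and outward normal $\bnu$. We assume that $\Omega=\R^N\setminus\overline D$ is connected. We use the non-dimensional variables of \cite{LLZ}. Thus $\delta$ is the ratio of the densities of the gas and the solid, $\tau$ is the ratio of the sound speed in the gas to the p-wave speed, and the Lam\'e constants satisfy $\lambda+2\mu=1$. The displacement $\bu$ and the gas pressure $p$ of a free oscillation satisfy
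\begin{equation}\label{eq:sys}
\begin{cases}
\mu\Delta\bu+(\lambda+\mu)\nabla\nabla\cdot\bu+k^2\tau^2\bu=0&\text{in }\Omega,\\
\Delta p+k^2p=0&\text{in }D,\\
k^2\,\bu\cdot\bnu=\partial_{\bnu}p&\text{on }\partial D,\\
\lambda(\nabla\cdot\bu)\bnu+2\mu(\nabla^s\bu)\bnu+\delta\tau^2p\,\bnu=0&\text{on }\partial D,
\end{cases}
\end{equation}
with $\bu$ outgoing. Here $\nabla^s$ is the symmetric gradient. The equation $\mathcal A(k,\delta)[\Phi]=0$ of \cite{LLZ} says that the single layer potentials of $\Phi\in L^2(\partial D)\times L^2(\partial D)^N$ solve \eqref{eq:sys}. We call $k\ne0$ a \emph{strong resonance} if this holds for some $\Phi\neq0$.

We rescale by the shear modulus and set
\[
z=\frac{k\tau}{\sqrt\mu},\qquad \beta=\frac{\delta\tau^2}{\mu|D|},\qquad \alpha=\frac\mu\lambda,\qquad q=-\frac{\nabla\cdot\bu}{\alpha},\qquad m(\bu)=\int_{\partial D}\bu\cdot\bnu .
\]
Thus $z$ is the shear wavenumber, $\beta$ is the stiffness ratio, and $m(\bu)$ is the change of volume of the bubble. Let $(\gamma_j,\phi_j)_{j\ge1}$ be the nonzero Neumann eigenvalues of $D$ with real orthonormal eigenfunctions. Put $N_k[h]=\sum_j(\gamma_j-k^2)^{-1}\big(\int_{\partial D}h\phi_j\big)\phi_j$. The second and third equations of \eqref{eq:sys} give $p=-m(\bu)/|D|+k^2N_k[\bu\cdot\bnu]$. For $U=(\bu,q)$, the system therefore becomes
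\begin{align}
\Pc U&:=\big(-\nabla\cdot(2\nabla^s\bu-q\bI)-z^2\bu,\ \nabla\cdot\bu+\alpha q\big)=0&&\text{in }\Omega,\label{eq:P}\\
\bt(U)&:=(2\nabla^s\bu-q\bI)\bnu=Y\bu&&\text{on }\partial D,\label{eq:bc}
\end{align}
where
\[
Y\bu=-\frac{\delta\tau^2}{\mu}\,p\,\bnu=\big(\beta m(\bu)-\delta z^2N_k[\bu\cdot\bnu]\big)\bnu .
\]
Equation \eqref{eq:P} also makes sense for $\mu=\alpha=0$, when it is the Stokes system.

Let $G^\kappa=e^{\rmi\kappa|\bx|}/(4\pi|\bx|)$ if $N=3$. If $N=2$, let $G^\kappa=\frac\rmi4H^{(1)}_0(\kappa|\bx|)$ and $G^0=-\frac1{2\pi}\log|\bx|$, and cut the $z$-plane along the negative imaginary axis. With $\kappa=\sqrt\mu\,z$ and the Dirac mass $\delta_{\mathbf 0}$, define
\[
\E=\begin{pmatrix}\bGa&-\lambda\nabla G^\kappa\\-\lambda(\nabla G^\kappa)^t&2\lambda\delta_{\mathbf 0}-\lambda^2z^2G^\kappa\end{pmatrix},\qquad
\bGa=G^z\bI+z^{-2}\nabla\nabla(G^z-G^\kappa).
\]
Direct differentiation gives $\Pc\E=\delta_{\mathbf 0}I$. Both matrices are symmetric, so $\E$ is a two-sided fundamental solution. It is holomorphic in $z$, and entire if $N=3$. We call $U$ \emph{outgoing} if, near infinity, it is the convolution of $\E$ with a compactly supported distribution. For $\mu>0$ this continues the usual radiation condition to complex frequencies. If $U$ is outgoing and defined on all of $\R^N$, then
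\begin{equation}\label{eq:rep}
U=\E*\Pc U .
\end{equation}
Indeed, this identity holds both for such convolutions and for compactly supported $U$.

Now apply an additional uniform pressure to the wall of the bubble, so that \eqref{eq:bc} is replaced by $\bt(U)=Y\bu-\bnu$. The \emph{volume response} is $F(z)=m(\bu)$, where $U$ is the outgoing solution. We call $k\neq0$ a \emph{Minnaert resonance} if the corresponding $z$ is a pole of $F$. Lemma \ref{lem:strong} shows that every small Minnaert resonance is a strong resonance.

\section{Requirements on the medium and auxiliary results}

\subsection{Requirements on the medium}
As in \cite{LLZ}, the parameters $\delta,\mu>0$ are small and $\tau$ is of order one. Precisely, $\tau$ stays in a fixed compact subset of $(0,\infty)$. Any relation between $\delta$ and $\mu$ will be stated when it is used.

\subsection{Auxiliary results}
Let $\overline D\subset B_{R_0}$ and $R=10R_0$. Put $O=\Omega\cap B_R$ and $\Sigma=\partial B_R$, with outward normal $\mathbf n$. Fix a smooth $\zeta$ that vanishes near $\overline D$ and equals $1$ outside $B_{R_0}$. Let $X=H^1(O)^N\times L^2(O)$ and
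\[
TU=\Pc(\zeta U)-\zeta\Pc U,\qquad \mathcal BU=\big((2\nabla^s\bu-q\bI)\mathbf n+\bu\big)\big|_\Sigma .
\]
The operator $T:X\to L^2(B_{R_0})^{N+1}$ is bounded and independent of all parameters. Its last component is $\nabla\zeta\cdot\bu$. Define $A(z):X\to X'$ by the bilinear form
\begin{align*}
\langle A(z)U,(\bv,r)\rangle={}&\int_O\big(2\nabla^s\bu:\nabla^s\bv-q\nabla\cdot\bv-r(\nabla\cdot\bu+\alpha q)-z^2\bu\cdot\bv\big)\\
&+\int_\Sigma\big(\bu-\mathcal B(\E*TU)\big)\cdot\bv+\int_{\partial D}Y\bu\cdot\bv .
\end{align*}
We regard $m$ as an element of $X'$. We write $A_0(z)$ and $\E_0$ for the case $\mu=0$, $Y=0$.

\begin{lem}\label{lem:fred}
The operators $A(z)$ and $A_0(z)$ are holomorphic Fredholm families of index zero, as long as $k^2\notin\{\gamma_j\}$. Let $z^2\notin(0,\infty)$ and $t\in\mathbb C$. Then the solutions of $A(z)U=tm$ are exactly the restrictions of the outgoing solutions of \eqref{eq:P} with $\bt(U)=Y\bu-t\bnu$. The same holds for $A_0$.

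For $\mu>0$, the function $F=m(A^{-1}m)$ is meromorphic. For $\im z>0$ it is a Stieltjes function of $z^2$: it is holomorphic, its imaginary part has the sign of $\im z^2$, and it is positive for $z^2<0$.
\end{lem}

\begin{proof}
The first integral with $z=\rmi$ defines an isomorphism, by Korn's inequality and the surjectivity of $\nabla\cdot:H^1(O)^N\to L^2(O)$. All other terms are compact.

If $U$ is an outgoing solution, then $\zeta U=\E*TU$ by \eqref{eq:rep}, so $AU=tm$. Conversely, let $AU=tm$. Then $U$ satisfies \eqref{eq:P} in $O$ and the condition on $\partial D$. The field $W=\zeta U-\E*TU$ satisfies $\Pc W=0$ in $B_R$ and $\mathcal BW=0$. Testing with $\overline W$ gives $W=0$, since $z^2\notin(0,\infty)$. Hence $\E*TU$ extends $U$ to an outgoing solution.

For $\mu>0$ and $\im z>0$, outgoing solutions decay exponentially, and
\begin{equation}\label{eq:energy}
\mathcal E(\bu):=\int_\Omega\big(2|\nabla^s\bu|^2+\alpha^{-1}|\nabla\cdot\bu|^2-z^2|\bu|^2\big)+\int_{\partial D}Y\bu\cdot\overline\bu=t\,\overline{m(\bu)} .
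\end{equation}
The imaginary part of $z^2/(\gamma_j-k^2)$ has the sign of $\im z^2$. So for $\bu\neq0$, the number $\im\mathcal E(\bu)$ has the sign of $-\im z^2$, and $\mathcal E(\bu)>0$ if $z^2<0$. Taking $t=0$ shows that $A(z)$ is invertible, and taking $t=1$ gives the signs of $F$. Meromorphy follows from the analytic Fredholm theorem \cite[Appendix C]{DZ}.
\end{proof}

\begin{lem}\label{lem:strong}
Let $\mu>0$, and let $k\ne0$ be small. If \eqref{eq:P}--\eqref{eq:bc} has a nontrivial outgoing solution, then $\im k<0$ and $k$ is a strong resonance. Such a solution exists at every pole of $F$.
\end{lem}

\begin{proof}
The case $\im k>0$ is excluded by \eqref{eq:energy}. For real $k$ the operator $Y$ is real and symmetric, so the solution radiates no energy. It then vanishes by Rellich's lemma and unique continuation.

Thus $z^2\notin(0,\infty)$, and we can extend $\bu$ into $D$ by solving the Dirichlet problem for the Lam\'e system. By \eqref{eq:rep}, the extension is the single layer potential of its traction jump. This jump lies in $L^2(\partial D)^N$, by $H^2$ regularity on both sides of $\partial D$. Also $p\in H^2(D)$, and the acoustic single layer operator $L^2(\partial D)\to H^1(\partial D)$ is invertible for small $k\neq0$ (see \cite{AF}). So $p$ is a single layer potential too.

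Finally, the identity $\zeta U=\E*TU$ for $U=A(z)^{-1}m$ extends to all $z$ by analyticity. At a pole of $F$, the leading Laurent coefficient of $U$ satisfies this identity and lies in the kernel of $A$. It is the required solution.
\end{proof}

Wherever $A_0(z)$ is invertible, define
\[
M(z)=m\big(A_0(z)^{-1}m\big),\qquad K(z)=1/M(z).
\]
Thus $K$ is the dynamic stiffness of an empty cavity in an incompressible solid. It depends only on $D$. With Euler's constant $\gamma_E$, put
\[
\begin{array}{lll}
\ell(\kappa)=\dfrac{\rmi\kappa}{4\pi},&\varepsilon=\delta+\mu&(N=3),\\[8pt]
\ell(\kappa)=\dfrac\rmi4-\dfrac1{2\pi}\Big(\log\dfrac\kappa2+\gamma_E\Big),\quad&\varepsilon=\delta+\mu\log\dfrac1{|\sqrt\mu z|}\quad&(N=2).
\end{array}
\]

\begin{lem}\label{lem:comp}
Let $z$ range over a bounded set, and put $c=z^2\ell(\sqrt\mu z)$. Let $\Theta\geq1$ be an upper bound for $\beta$, $|c|$, $\|A_0(z)^{-1}\|$ and $|1+(\beta-c)M(z)|^{-1}$. If $\Theta^6\varepsilon$ is small enough, then $A(z)$ is invertible and
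\[
F(z)=\frac1{K(z)+\beta-z^2\ell(\sqrt\mu z)}+O(\Theta^{12}\varepsilon).
\]
\end{lem}

\begin{proof}
Let $e_0=(\mathbf 0,1)$ denote the constant pressure. On compact sets away from the origin, $G^\kappa-G^0-\ell(\kappa)$ and its derivatives are $O(|\kappa|^2)$ if $N=3$ and $O(|\kappa|^2\log(1/|\kappa|))$ if $N=2$. Hence $\E=\E_0-c\,e_0e_0^t+O(\varepsilon)$ there. It follows that $\|A-\tilde A\|=O(\varepsilon)$, where
\[
\tilde AU=A_0U+\beta\,m(\bu)\,m-c\,m_\zeta(\bu)\,m_\Sigma,\qquad m_\zeta(\bu)=\int_O\nabla\zeta\cdot\bu,\quad m_\Sigma(\bv)=\int_\Sigma\bv\cdot\mathbf n .
\]
For $\mu=0$ we have $Te_0=\Pc((\zeta-1)e_0)$, so $\E_0*Te_0$ vanishes near $\Sigma$. Therefore $A_0e_0=m-m_\Sigma$. Thus $A_0^{-1}m$ and $A_0^{-1}m_\Sigma$ have the same displacement. It is divergence free, so $m$ and $m_\zeta$ both take the value $M$ on it.

Consequently, $\tilde AU=h$ reduces to a linear system for $(m(\bu),m_\zeta(\bu))$ with matrix
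\[
\begin{pmatrix}1+\beta M&-cM\\ \beta M&1-cM\end{pmatrix},
\]
whose determinant is $1+(\beta-c)M$. This gives $\|\tilde A^{-1}\|=O(\Theta^6)$ and $m(\tilde A^{-1}m)=M/(1+(\beta-c)M)$. A Neumann series completes the proof.
\end{proof}

\section{Minnaert resonances in three dimensions}

Throughout this section $N=3$. We first show that strong resonance always occurs. We then construct Minnaert resonances and study their damping and their frequency.

\begin{thm}\label{thm:strong}
There is $\sigma_1>0$, depending only on $D$, with the following property. For all sufficiently small $\delta$ and $\mu$, there is a strong resonance $k=-\rmi\sigma\sqrt\mu/\tau$ with $0<\sigma\le\sigma_1$.
\end{thm}

\begin{proof}
We may assume $\delta\le\frac12$ and $\delta\tau^2\le\lambda$. Let $z^2=-\sigma^2$ with $\sigma\ge0$, and work in the real space $H^{1/2}(\partial D)^3$. Let $\Lambda^D_\sigma$ and $\Lambda^\Omega_\sigma$ be the Dirichlet-to-Neumann operators of the energy
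\[
\int\big(2|\nabla^s\bu|^2+\alpha^{-1}|\nabla\cdot\bu|^2+\sigma^2|\bu|^2\big)
\]
in $D$ and, for decaying fields, in $\Omega$. Write $\tilde\bh$ for the minimizing extension of $\bh$ to $D$, and $\bS(z)$ for the single layer operator with kernel $\bGa$. It is standard that $\Lambda_\sigma^\Omega$ is coercive and that $\bS(\rmi\sigma)=(\Lambda^D_\sigma+\Lambda^\Omega_\sigma)^{-1}$ for all $\sigma\ge0$; see \cite{McL}.

For $\sigma>0$, the gas pressure $p$ generated by $\bh$ satisfies
\[
\int_D\big(p^2+|k|^{-2}|\nabla p|^2\big)=-\int_{\partial D}p\,\bh\cdot\bnu=-\int_D\big(p\nabla\cdot\tilde\bh+\nabla p\cdot\tilde\bh\big).
\]
The Cauchy--Schwarz inequality gives
\[
0\le\langle Y\bh,\bh\rangle\le\int_D\Big(\frac{\delta\tau^2}\mu|\nabla\cdot\tilde\bh|^2+\delta\sigma^2|\tilde\bh|^2\Big).
\]
Hence $C_\sigma=\Lambda^D_\sigma-Y$ satisfies, for all $\sigma\geq0$,
\begin{equation}\label{eq:C}
\int_D\big(2|\nabla^s\tilde\bh|^2+\tfrac12\sigma^2|\tilde\bh|^2\big)\le\langle C_\sigma\bh,\bh\rangle\le\langle\Lambda^D_\sigma\bh,\bh\rangle .
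\end{equation}
Identify $H^{1/2}(\partial D)^3$ with its dual, and set $Q_\sigma=C_\sigma^{1/2}\bS(-\rmi\sigma)C_\sigma^{1/2}$. This is a norm-continuous self-adjoint family. By \eqref{eq:C} and the coercivity of $\Lambda^\Omega_\sigma$, the operator $C_\sigma^{1/2}\bS(\rmi\sigma)C_\sigma^{1/2}$ has norm less than $1$. The difference $\mathbf J_\sigma=\bS(-\rmi\sigma)-\bS(\rmi\sigma)$ has a smooth kernel and vanishes at $\sigma=0$. So the essential spectrum of $Q_\sigma$ lies below $1$, and so does the whole spectrum of $Q_0$.

Place the origin in $D$ and let
\[
\bff=\chi(|\bx|)\,(-x_1x_3,\ x_2x_3,\ x_1^2-x_2^2),
\]
where $\chi\geq0$ is a nonzero smooth cutoff such that $\bff$ is supported in $D$. This field is even and divergence free. Define $\bphi$ by $\langle\bphi,\bh\rangle=\int_D\bff\cdot\tilde\bh$. By \eqref{eq:C}, for $\sigma>0$ we have $\langle C_\sigma^{-1}\bphi,\bphi\rangle\le2\sigma^{-2}\|\bff\|_{L^2}^2$. The kernel of $\mathbf J_\sigma$ solves the homogeneous Lam\'e system in each variable. Up to a Hessian, it equals $\bI\sinh(\sigma|\bx|)/(2\pi|\bx|)$. Therefore
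\[
\langle\bS(-\rmi\sigma)\bphi,\bphi\rangle\ge\langle\mathbf J_\sigma\bphi,\bphi\rangle=\frac\sigma{8\pi^2}\int_{\mathbb S^2}\Big|\int_D\bff(\bx)e^{\sigma\theta\cdot\bx}d\bx\Big|^2d\theta .
\]
The polynomials in $\bff$ are harmonic of degree two. So the right side is a positive multiple of $\sigma\big(\int\chi(r)r^4i_2(\sigma r)\,dr\big)^2$, where $i_2$ is the modified spherical Bessel function, and it tends to infinity. Choose $\sigma_1$, depending only on $\bff$, at which it exceeds $2\sigma_1^{-2}\|\bff\|^2_{L^2}$. Then the spectrum of $Q_{\sigma_1}$ has a point above $1$.

By continuity, $1$ is an eigenvalue of $Q_\sigma$ for some $\sigma\in(0,\sigma_1)$. So there is $\bm\psi\ne0$ with $\bm\psi=C_\sigma\bh$ and $\bh=\bS(-\rmi\sigma)\bm\psi$. The single layer potential of $\bm\psi$ is outgoing and has trace $\bh\neq0$. Its exterior traction is $\Lambda^D_\sigma\bh-\bm\psi=Y\bh$. Lemma \ref{lem:strong} now applies.
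\end{proof}

We turn to Minnaert resonances. Let $V$ be the capacitary potential, which is harmonic in $\Omega$, equals $1$ on $\partial D$ and vanishes at infinity. Put
\[
\bg=-\nabla V,\qquad \Cp=\int_\Omega|\nabla V|^2,\qquad s_0=\frac2{\Cp}\int_\Omega|\nabla^2V|^2 .
\]
Let $\mathcal V$ be the space of divergence-free fields in $H^1(\Omega)^3$; it contains $\bg$. Let $H\geq0$ be the self-adjoint operator of the form $2\int_\Omega|\nabla^s\bu|^2$ on $\mathcal V$, acting in the $L^2$-closure of $\mathcal V$. For $b\geq0$, put $H_b=H+b(\cdot,\bg)\bg$.

\begin{lem}\label{lem:spec}
The function $K$ is meromorphic in $\mathbb C$, with $K(0)>0$ and $K(\rmi\sigma)\to\infty$ as $\sigma\to+\infty$. For $\im z>0$ and $b\ge0$,
\begin{equation}\label{eq:spec}
\frac1{K(z)+b}=\big((H_b-z^2)^{-1}\bg,\bg\big).
\end{equation}
\end{lem}

\begin{proof}
Integrating $\nabla\cdot(V\bv)$ over $\Omega$ gives $m(\bv)=\int_\Omega\bv\cdot\bg$ for $\bv\in\mathcal V$. Let $\im z>0$ and $A_0(z)U=tm$. The outgoing extension of $U$ satisfies $\bu,\nabla\bu=O(|\bx|^{-2})$ and $q=O(|\bx|^{-1})$. So $\bu\in\mathcal V$, and testing with $\bv\in\mathcal V$ gives $(H-z^2)\bu=t\bg$. For $t=0$ we get $\bu=0$ and then $q=0$. Thus $A_0(z)$ is invertible and $M$ is meromorphic. For $t=1$ we get \eqref{eq:spec} with $b=0$. The general case is the resolvent formula for a rank-one perturbation.

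In particular, $M(\rmi\sigma)$ is positive and decreases to $0$ as $\sigma\to\infty$. Since $m$ vanishes on rigid motions, Korn's inequality gives $|m(\bv)|\le C\|\nabla^s\bv\|_{L^2(O)}$. Hence $M(\rmi\sigma)\ge2\|\nabla^s\bu\|^2\ge 2C^{-2}M(\rmi\sigma)^2$. So $M(\rmi\sigma)$ stays bounded as $\sigma\to0$, and $0<M(0)<\infty$.
\end{proof}

\begin{lem}\label{lem:order}
The meromorphic function $K$ has finite order.
\end{lem}

\begin{proof}
Write $A_0(\rmi)^{-1}A_0(z)=I+\mathcal R(z)$, and let $|z|\le\varrho$ with $\varrho\geq2$. The operator $\mathcal R(z)$ comes from the mass term and from the term containing $\E_0*TU$. Its norm is at most $e^{C\varrho}$.

On a suitable subspace of codimension $j$ we have $\|\bu\|_{L^2}\le Cj^{-1/3}\|\bu\|_{H^1}$. For $\bx$ near $\Sigma$, the kernel $\E_0(\bx-\by)$ and its first derivatives extend holomorphically to complex $|\by|\le2R_0$, where they are bounded by $e^{C\varrho}$. By Taylor's formula, the second term is therefore at most $e^{C\varrho}2^{-d}\|U\|$ whenever $TU$ is orthogonal to all polynomials of degree less than $d$. Take $j$ of order $\varrho^6$ and $d$ of order $\varrho$. We obtain an orthogonal projection $\Pi$ of rank $n\le C\varrho^6$ with $\|\mathcal R(z)(I-\Pi)\|\le\frac12$ for all $|z|\le\varrho$.

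Put $Z=(I+\mathcal R(I-\Pi))^{-1}$ and $\mathfrak d=\det(I+\mathcal R\Pi Z)$. Then $(I+\mathcal R)^{-1}=Z(I+\mathcal R\Pi Z)^{-1}$. By Cramer's rule, $\mathfrak d$ and $\mathfrak dM$ are holomorphic and bounded by $e^{Cn\varrho}$ in $|z|\le\varrho$. Moreover $\mathfrak d(\rmi)=1$. By Nevanlinna's first main theorem \cite{Hay}, the characteristic of $M$ on $|z-\rmi|\le\varrho-1$ is $O(\varrho^7)$.
\end{proof}

\begin{thm}\label{thm:main}
Consider the equation
\begin{equation}\label{eq:char}
K(z)+b=0 .
\end{equation}
\begin{itemize}
\item[(i)] It has a root for every $b\ge0$, with at most one exception. Every root $z_*$ satisfies $z_*\neq0$ and $\im z_*\le0$.
\item[(ii)] Let $z_*$ be a root, and let $\mu\to0$ and $\beta\to b$. Then there is a Minnaert resonance, and hence a strong resonance, with
\[
k=\frac{\sqrt\mu}\tau\big(z_*+o(1)\big).
\]
\item[(iii)] Suppose also that $z_*$ is a characteristic value of $A_0(z)+b\,m\otimes m$ of multiplicity one. Then this resonance is unique, and
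\begin{equation}\label{eq:exp}
\frac{k\tau}{\sqrt\mu}=z_*+\frac1{K'(z_*)}\Big(\frac{\rmi\sqrt\mu\,z_*^3}{4\pi}-(\beta-b)\Big)+O\big(\mu+|\beta-b|^2\big).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that $K+b_1$ and $K+b_2$ have no zeros, with $b_1\neq b_2$. Their quotient takes the value $1$ at the poles of $K$. It is therefore entire and has no zeros, and it has finite order by Lemma \ref{lem:order}. By Hadamard's theorem it equals $e^P$ for a polynomial $P$. By Lemma \ref{lem:spec}, $e^{P(\rmi\sigma)}\to1$ as $\sigma\to+\infty$. So $P$ is constant and the quotient is identically $1$, which is impossible. The location of the roots follows from $K(0)>0$ and \eqref{eq:spec}.

(ii) Take a circle $\mathcal C$ centred at $z_*$, so small that $K+b$ has no pole and no other zero in the closed disk, and $A_0$ is invertible on $\mathcal C$. Here $\delta=O(\mu)$, so Lemma \ref{lem:comp} gives
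\begin{equation}\label{eq:onC}
F(z)=\Big(K(z)+\beta-\frac{\rmi\sqrt\mu\,z^3}{4\pi}\Big)^{-1}+O(\mu)\qquad\text{on }\mathcal C .
\end{equation}
In particular, $F\to1/(K+b)$ uniformly on $\mathcal C$. If $z_*$ is a root of order $n$, then $\oint_{\mathcal C}(z-z_*)^{n-1}F\,dz$ has a nonzero limit. So $F$ has a pole inside $\mathcal C$. Since $\mathcal C$ is arbitrarily small, Lemma \ref{lem:strong} gives (ii).

(iii) The family $A(z)$ converges to $A_0(z)+b\,m\otimes m$ uniformly near $z_*$. By the Gohberg--Sigal form of Rouch\'e's theorem \cite[Appendix C]{DZ}, $A^{-1}$ has exactly one pole $z_1$ inside a small $\mathcal C$, and it is simple. The pole of $1/(K+b)$ is also simple, so $K'(z_*)\neq0$. Let $\tilde z$ be the zero near $z_*$ of the bracket in \eqref{eq:onC}. Then
\[
0=\frac1{2\pi\rmi}\oint_{\mathcal C}(z-z_1)F\,dz=\frac{\tilde z-z_1}{K'(z_*)+o(1)}+O(\mu).
\]
Thus $z_1=\tilde z+O(\mu)$, and expanding $\tilde z$ gives \eqref{eq:exp}.
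\end{proof}

\begin{rem}\label{rem:ball}
For a ball of radius $a$, the field $\bu$ is a multiple of $\nabla|\bx|^{-1}$, and $K(z)=(4a^{-2}-z^2)/(4\pi a)$. For $a=1$ and $b=\beta$, formula \eqref{eq:exp} reads
\[
k\approx\pm\sqrt{3\delta+4\mu/\tau^2}-\frac{\rmi}{2\tau}(3\delta\tau^2+4\mu),
\]
in agreement with \cite{AR,LLZ}. The roots $z_*$ are real, so $|k|/|\im k|\to\infty$.
\end{rem}

The next result shows that this behaviour characterizes the ball.

\begin{thm}\label{thm:rigid}
Let $\partial D$ be of class $C^{2,\gamma}$ for some $\gamma>0$, and suppose that $D$ is not a ball. Then \eqref{eq:char} has a real root for only finitely many $b\ge0$. For every other $b$, each resonance in Theorem \ref{thm:main} satisfies
\[
\frac{\im k}{|k|}\to\frac{\im z_*}{|z_*|}<0 .
\]
\end{thm}

\begin{proof}
Let $z_*$ be a real root. By \eqref{eq:spec}, the spectral measure of $H_b$ at $\bg$ has an atom at $z_*^2>0$. Let $\bu\in\mathcal V$ be an eigenfunction. Then $-\Delta\bu+\nabla q=z_*^2\bu$ for some $q$. So $\nabla\times\bu$ is an $L^2$ solution of the Helmholtz equation in $\Omega$, and it vanishes by Rellich's lemma and analyticity. Hence $\Delta\bu=0$, and $\bu=\nabla\phi$ with $\phi$ harmonic and vanishing at infinity.

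Now test the eigenvalue equation with fields $\bv\in\mathcal V$ of bounded support. Their traces are exactly the elements of $H^{1/2}(\partial D)^3$ with $m(\bv)=0$. We obtain
\begin{equation}\label{eq:over}
2(\nabla^2\phi)\bnu=(z_*^2\phi+\mathrm{const})\,\bnu\qquad\text{on }\partial D .
\end{equation}
This is a Neumann condition for the harmonic field $\nabla\phi$, so $\phi\in H^3(O)$.

Let $\mathcal Z$ be the space of harmonic functions in $\Omega$ that vanish at infinity, belong to $H^3(O)$, and have $(\nabla^2\phi)\bnu$ parallel to $\bnu$. For $\phi\in\mathcal Z$, differentiation along $\partial D$ gives
\begin{equation}\label{eq:tang}
\nabla_{\partial D}(\partial_{\bnu}\phi)=(\nabla_{\partial D}\bnu)\nabla_{\partial D}\phi .
\end{equation}
By this identity and regularity for the exterior Neumann problem,
\[
\|\partial_{\bnu}\phi\|_{H^1(\partial D)}\le C\|\nabla\phi\|_{L^2(\partial D)}\le C'\|\partial_{\bnu}\phi\|_{H^{1/2}(\partial D)} .
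\]
The embedding $H^1(\partial D)\subset H^{1/2}(\partial D)$ is compact, so $\mathcal Z$ is finite dimensional.

Define $J\phi=\phi|_{\partial D}$ and $L\phi=2\bnu\cdot(\nabla^2\phi)\bnu$, both taken modulo constants. Suppose that $J\phi=0$ for some nonzero $\phi\in\mathcal Z$. Then $\phi$ is a multiple of $V$. The surface $\partial D$ is connected, so $\partial_{\bnu}V$ is constant by \eqref{eq:tang}. By Reichel's theorem \cite{Rei}, a bounded $C^{2,\gamma}$ domain with connected exterior and constant $\partial_{\bnu}V$ is a ball. Hence $J$ is injective on $\mathcal Z$.

By \eqref{eq:over}, $L\phi=z_*^2J\phi$. Since $J$ is injective, solutions with distinct values of $z_*^2$ are linearly independent. So there are finitely many real $z_*$, and each determines $b=-K(z_*)$.
\end{proof}

For large stiffness ratios the root can be computed explicitly.

\begin{thm}\label{thm:large}
There is a set $\mathcal D\subset[0,\infty)$ of density one at infinity such that, for $b\in\mathcal D$, equation \eqref{eq:char} has a root with
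\[
z_*^2=\Cp\,b+s_0+o(1)\qquad(b\to\infty).
\]
The corresponding Minnaert resonance satisfies
\[
k^2=\frac{\Cp}{|D|}\,\delta+\frac{\mu}{\tau^2}\Big(\frac2{\Cp}\int_\Omega|\nabla^2V|^2+o(1)\Big),
\]
where first $\mu\to0$ with $\beta\to b$, and then $b\to\infty$ in $\mathcal D$.
\end{thm}

\begin{proof}
Put $\Psi(s)=s_0-\Cp\,K(\sqrt s)$. By \eqref{eq:spec}, $\Psi$ maps the upper half-plane into itself, and it is real and analytic on $(-\infty,0)$. The spectral measure of $H$ at $\bg$ has mass $\Cp$ and first moment $\Cp\,s_0$. So $\Psi(s)=s+o(1)$ as $s\to-\infty$. The Nevanlinna representation and monotone convergence give
\[
\Psi(s)=s+\int_{[0,\infty)}\frac{d\rho(t)}{t-s},\qquad \rho\geq0,\quad\int\frac{d\rho(t)}{1+t}<\infty .
\]
The function $\Psi$ continues meromorphically from above to $\operatorname{Re}s>0$. We must solve $\Psi(s)=E$, where $E=\Cp\,b+s_0$.

\emph{Claim.} For each $\theta>0$ there is $\epsilon>0$ with the following property. If $\psi$ is meromorphic in $|w|<2$ and $|\psi(w)-w|\le\epsilon$ for $|w-\rmi|\le\frac12$, then the values in $[-1,1]$ omitted by $\psi$ have measure at most $4\theta$.

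If not, there are such functions $\psi_n$, with $\epsilon_n\to0$, each omitting three points of $[-1,1]$ at mutual distances at least $\theta$. By Montel's theorem, a subsequence converges in $|w|<2$, and the limit must be $w$. This contradicts Hurwitz's theorem, and the claim follows.

Fix $r,\theta>0$. Call $E_0$ good if $|\Psi(s)-s|\le\epsilon r$ for $|s-E_0-\rmi r|\le r/2$. Let $E_0\in[S,2S]$ with $S\to\infty$. The part of $\rho$ on $(4S,\infty)$ contributes $o(1)$ to $\Psi(s)-s$. The remaining part has mass $o(S)$. The nontangential maximal function of the Cauchy transform of a finite measure $\rho'$ exceeds $y$ on a set of measure at most $C\|\rho'\|/y$; see \cite[Chapter III]{Gar}. So all $E_0\in[S,2S]$ are good, except on a set of measure $o(S)$.

Let $\mathcal N_r$ be the set of $E$ for which $\Psi(s)=E$ has no root with $|s-E|<3r$. For good $E_0$, apply the claim to $\psi(w)=(\Psi(E_0+rw)-E_0)/r$. It gives $|\mathcal N_r\cap[E_0-r,E_0+r]|\le4\theta r$. Averaging over $E_0$ yields $|\mathcal N_r\cap[S,2S]|\le2\theta S+o(S)$. Since $\theta$ is arbitrary, $\mathcal N_r$ has density zero. Letting $r\to0$ slowly as $E\to\infty$ defines $\mathcal D$. The formula for $k^2$ follows from Theorem \ref{thm:main}(ii).
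\end{proof}

When $\mu/\delta\to0$ at an arbitrary rate, we can still show that the response is amplified without bound, relative to the static response $1/\beta$ of the gas.

\begin{prop}\label{prop:peak}
Let $\delta\to0$ and $\mu/\delta\to0$, and put $k_M^2=\delta\,\Cp/|D|$. For every $\theta\in(0,1)$, the maximum of $\beta|F|$ over real $k$ with $|k/k_M-1|\le\theta$ tends to infinity.
\end{prop}

\begin{proof}
Take $k=\rmi\sigma k_M$ with $\sigma>0$ fixed, so that $|z|^2=\sigma^2\beta\,\Cp$. Then $1/F$ is the minimum of the form $\mathcal E$ in \eqref{eq:energy} over $\bu\in H^1(\Omega)^3$ with $m(\bu)=1$. The choice $\bu=\bg/\Cp$ gives $1/F\le\beta(1+\sigma^2+o(1))$.

Conversely, let $\chi$ be Lipschitz and compactly supported, with $\chi=1$ on $D$. Then $1=-\int_\Omega(\nabla\chi\cdot\bu+\chi\nabla\cdot\bu)$, and so
\begin{equation}\label{eq:lower}
|z|^2\le\big(\|\nabla\chi\|_{L^2}^2+\alpha|z|^2\|\chi\|_{L^2}^2\big)\big(\mathcal E(\bu)-\beta\big).
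\end{equation}
Here $\alpha|z|^2\to0$, and the infimum of $\|\nabla\chi\|^2_{L^2}$ is $\Cp$. Hence $\beta F\to1/(1+\sigma^2)$.

By Lemma \ref{lem:fred}, $\beta F$ is a Stieltjes function of $s=k^2/k_M^2$, and we have shown that it converges to $1/(1-s)$ for $s<0$. So its representing measure converges vaguely to the unit mass at $s=1$. Near $s=1$ this measure has density $\pi^{-1}\beta\im F$, because $F$ has no real pole there by Lemma \ref{lem:strong}. These densities cannot stay bounded along any sequence.
\end{proof}

\section{Minnaert resonances in two dimensions}

Now let $N=2$. The factor $\ell(\sqrt\mu z)$ in Lemma \ref{lem:comp} is then large, and this makes the frequency explicit. The shape enters through $|D|$ and the static compliance $M_0=m(\bu_0)$. Here $(\bu_0,q_0)$ is the solution of
\begin{equation}\label{eq:static}
-\Delta\bu_0+\nabla q_0=0,\quad\nabla\cdot\bu_0=0\quad\text{in }\Omega,\qquad(2\nabla^s\bu_0-q_0\bI)\bnu=-\bnu\quad\text{on }\partial D,
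\end{equation}
with $\bu_0=O(|\bx|^{-1})$ and $\nabla\bu_0,q_0=O(|\bx|^{-2})$.

\begin{lem}\label{lem:2d}
Problem \eqref{eq:static} has a unique solution, and $M_0>0$. As $z\to0$ in the cut plane, $\|A_0(z)^{-1}\|=O(\log(1/|z|))$ and $M(z)\to M_0$. In particular, $M$ and $K$ are meromorphic in the cut plane.
\end{lem}

\begin{proof}
The series for the Hankel function gives, on compact sets away from the origin,
\[
\E_0=\E_{\rm st}+\tfrac12\ell(z)\operatorname{diag}(1,1,0)+O\big(|z|^2\log(1/|z|)\big).
\]
Here $\E_{\rm st}$ is a symmetric fundamental solution of the static Stokes system. Its first block is a Stokeslet, its off-diagonal blocks are $-\nabla G^0$, and its last entry is $2\delta_{\mathbf 0}$. Let $A_{\rm st}$ be the operator $A_0$ with $z=0$ and kernel $\E_{\rm st}$. The proof of the first part of Lemma \ref{lem:fred} applies to it. Let $\bff(U)\in\mathbb C^2$ be the integral of the first two components of $TU$.

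Suppose that $A_{\rm st}U=tm$. Then $U$ extends to a Stokes solution in $\Omega$ with traction $-t\bnu$. By the divergence theorem, $\bff(U)=t\int_{\partial D}\bnu=0$. So $U$ decays as required in \eqref{eq:static}, and $2\int_\Omega|\nabla^s\bu|^2=t\,\overline{m(\bu)}$. With $t=0$, this identity gives uniqueness and the invertibility of $A_{\rm st}$. With $t=1$, it gives $M_0=m(A_{\rm st}^{-1}m)>0$.

For a constant vector $\mathbf c$, we have $T(\mathbf c,0)=\Pc((\zeta-1)\mathbf c,0)$ at $z=0$. Hence $\bff(\mathbf c,0)=0$, and $A_{\rm st}(\mathbf c,0)$ is the functional $\bv\mapsto\int_\Sigma\mathbf c\cdot\bv$. With $\mathcal NU=(-\frac12\bff(U),0)$, it follows that
\[
A_0(z)=A_{\rm st}\big(I+\ell(z)\mathcal N\big)+O\big(|z|^2\log(1/|z|)\big),\qquad\mathcal N^2=0,\qquad m\circ\mathcal N=0 .
\]
Thus $A_0(z)^{-1}=(I-\ell(z)\mathcal N)A_{\rm st}^{-1}+O(|z|^2\log^3(1/|z|))$, which proves the lemma.
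\end{proof}

\begin{thm}\label{thm:2d}
Let $\mu\to0$ and $\delta=O(\mu\log(1/\mu))$. Then there is a Minnaert resonance, and hence a strong resonance, with
\[
k^2=\frac{4\pi}{\log(1/\mu)}\Big(\frac\delta{|D|}+\frac\mu{\tau^2M_0}\Big)\big(1+o(1)\big).
\]
\end{thm}

\begin{proof}
Put $L=\frac1{4\pi}\log(1/\mu)$, $B=\beta+1/M_0$ and $z_0=\sqrt{B/L}$. Then $z_0$ is bounded and $z_0^2\geq1/(M_0L)$. It suffices to consider sequences along which $z_0$ converges. Let $z=z_0w$ with $|w-1|=\theta$, where $\theta>0$ is small. Then $\ell(\sqrt\mu z)=L+O(\log L)$.

If $z_0\to0$, Lemma \ref{lem:2d} gives $K(z)\to1/M_0$ and $\|A_0(z)^{-1}\|=O(\log L)$. If $z_0$ has a positive limit, then $B\to\infty$. In that case $K$, $M$ and $A_0^{-1}$ stay bounded on the circle for all but countably many $\theta$. In both cases
\[
K(z)+\beta-z^2\ell(\sqrt\mu z)=B\big(1-w^2+o(1)\big).
\]
Lemma \ref{lem:comp} now applies with $\Theta=O(L)$ and $\varepsilon=O(\mu L)$. It gives $BF(z_0w)\to1/(1-w^2)$ uniformly on $|w-1|=\theta$. Integrating over this circle shows that $F$ has a pole inside it. Since $\theta$ is arbitrarily small, there is a pole at $z=z_0(1+o(1))$. This is the stated formula.
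\end{proof}

\begin{rem}
For the unit disk, $M_0=|D|=\pi$, and we recover the leading order of \cite[Theorem 5.1]{LLZ}. In contrast with Theorem \ref{thm:rigid}, here $\im k/|k|\to0$ for every shape.
\end{rem}

\begin{prop}\label{prop:peak2}
Proposition \ref{prop:peak} holds in two dimensions with $k_M^2=4\pi\delta/(|D|\log(1/\delta))$.
\end{prop}

\begin{proof}
Let $k=\rmi\sigma k_M$ and $\omega=\sigma k_M\tau$, so that $|z|^2\log(1/\omega)=2\pi\sigma^2\beta(1+o(1))$. Place the origin in $D$. For the upper bound on $1/F$, take $\bu=-\nabla G^{\rmi\omega}$. It satisfies $m(\bu)\to1$ and
\[
\|\bu\|_{L^2(\Omega)}^2=\tfrac1{2\pi}\log\tfrac1\omega+O(1),\qquad\|\nabla\cdot\bu\|_{L^2(\Omega)}=O(\omega),\qquad\|\nabla\bu\|_{L^2(\Omega)}=O(1).
\]
For the lower bound, use \eqref{eq:lower} with $\chi=\min\{1,\log^+(1/(\omega|\bx|))/\log(1/(\omega R_0))\}$. The first factor on the right of \eqref{eq:lower} is then $(2\pi+o(1))/\log(1/\omega)$. The two bounds give $\beta F\to1/(1+\sigma^2)$, and the proof ends as before.
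\end{proof}

\section{Concluding remarks}

We have shown that exact low-frequency resonance of a bubble in a soft elastic material needs no symmetry, in two or three dimensions. In three dimensions strong resonance occurs throughout the parameter range of \cite{LLZ}. At a fixed stiffness ratio, the shape decides how strongly the Minnaert resonance is damped.

The most complete statement would give a pole of the volume response for every shape and all small $\delta$ and $\mu$. We have not proved it, and two cases remain. The first is the single ratio that Theorem \ref{thm:main} may exclude; we know no shape for which such a ratio exists. The second is the range $\delta/\mu\to\infty$ in three dimensions, and $\delta/(\mu\log(1/\mu))\to\infty$ in two. There the resonances of Theorem \ref{thm:strong} need not be poles of $F$, Theorem \ref{thm:large} is only an iterated limit, and Propositions \ref{prop:peak} and \ref{prop:peak2} give a peak rather than a pole. In this range the shear wavelength is short, and one expects Rayleigh resonances \cite{SV} near the Minnaert frequency. We also do not know whether the finite set in Theorem \ref{thm:rigid} is always empty.

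\end{document}
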